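\documentclass[11pt,leqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{problem}{Problem}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\nt}{\trianglelefteq}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Ax}{Ax}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\len}{len}

\title[Negatively curved groups and the Magnus property]{Negatively curved groups and \\ the Magnus property}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
  Magnus proved that two elements of a free group with the same normal
  closure are conjugate or inverse-conjugate.  We show that this
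  property is shared by every group that acts on a geodesic
  $\delta$-hyperbolic space with displacement at least $L\delta$,
  where $L$ is a universal constant.  More generally, we allow
  isolated cone points with locally indicable stabilisers.  The group
  then has the Magnus property if and only if these stabilisers do.

  It follows that every residually finite hyperbolic group has a
  subgroup of finite index all of whose subgroups have the Magnus
  property.  The same holds for residually finite groups that are
  hyperbolic relative to finitely generated, torsion-free nilpotent
  groups of class at most~$2$.  We also prove that an irreducible
  lattice in a semisimple Lie group virtually has the Magnus property
  if and only if the real rank is one.
\end{abstract}

\maketitle

\section{Introduction}

Elements of a group $G$ that are conjugate, or inverse-conjugate, have
the same normal closure.  If the converse is true, so that
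$\langle g \rangle^G = \langle h \rangle^G$ forces $h$ to be conjugate
to $g$ or~$g^{-1}$, then $G$ is said to have the \emph{Magnus
  property}.  The name goes back to the theorem of Magnus~\cite{Ma30}
for free groups, which Edjvet~\cite{Ed89} extended to a statement
about free products of locally indicable groups.  The property is also
known for the fundamental groups of closed
surfaces~\cite{Bo05,Ho04,BoSv08,Fe19}, for certain
amalgams~\cite{Fe19}, and for direct products of free
groups~\cite{KlKu16,Fe21}.  These proofs rely on explicit
presentations or splittings.

Among groups that satisfy a law the property is rare.  Klopsch,
Mendon\c{c}a and Petschick~\cite{KMP23} proved that it holds for all
torsion-free nilpotent groups of class at most~$2$, and that it fails
for every other free polynilpotent group.  Finite groups with the
Magnus property are soluble~\cite{GaMa23}, and profinite ones are
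prosoluble~\cite{MaZa24}.  It is remarked in~\cite{KMP23} that the
typical examples are torsion-free and `big'.  The present paper is
about this side of the subject.  Free groups and surface groups are
the simplest groups of negative curvature, and one would like to know
how much of Magnus' theorem is due to that.  Curvature alone is not
enough: the property fails for some torsion-free hyperbolic
groups~\cite{Bo05} and for some limit groups~\cite{LoTo16}.

\begin{problem}
  Which hyperbolic, or relatively hyperbolic, groups have the Magnus
  property after passing to a subgroup of finite index?
\end{problem}

We show that all residually finite hyperbolic groups do, and that in
the relative case any obstruction comes from the peripheral subgroups,
provided these are locally indicable.  Recall that a group is
\emph{locally indicable} if each of its non-trivial finitely generated
subgroups maps onto~$\Z$.

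\begin{theorem}\label{thm:relhyp}
  Let $G$ be a finitely generated, residually finite group that is
  hyperbolic relative to finitely generated, locally indicable
  subgroups $P_1, \ldots, P_n$, where $n \ge 0$.  Then there is a
  normal subgroup $G_0$ of finite index in $G$ such that a subgroup
  $\Gamma \le G_0$ has the Magnus property if and only if all the
  groups $\Gamma \cap P_i^{\,u}$, for $u \in G$, have it.

  In particular, if $G$ is hyperbolic, or if the $P_i$ are
  torsion-free and nilpotent of class at most~$2$, then every subgroup
  of $G_0$ has the Magnus property.
\end{theorem}

Class $2$ is just what occurs in the cusps of locally symmetric spaces
of rank one, and for lattices we obtain a complete answer.

\begin{theorem}\label{thm:lattices}
  Let $G$ be an irreducible lattice in a non-trivial connected
  semisimple Lie group $\mathcal{G}$ with trivial centre and without
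  compact factors.  Then $G$ has a subgroup of finite index with the
  Magnus property if and only if $\mathcal{G}$ has real rank one.
\end{theorem}

Thus every hyperbolic manifold of finite volume, in any dimension, has
a finite cover whose fundamental group has the Magnus property.
Lattices in $\mathrm{Sp}(n,1)$, $n \ge 2$, give infinite, finitely
presented examples with Kazhdan's property~(T).  Such groups have no
non-trivial splittings, and no homomorphisms onto $\Z$ with which to
start Magnus' induction.

Both theorems are derived from the following criterion, in which the
group need not be finitely generated and the action need not be proper
or cocompact.

\begin{theorem}\label{thm:main}
  There is a universal constant $L$ with the following property.  Let
  a group $\Gamma$ act by isometries on a geodesic $\delta$-hyperbolic
  space~$X$, where $\delta > 0$, and let $\cC \subseteq X$ be a
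  $\Gamma$-invariant subset, possibly empty, such that
  \begin{enumerate}[\rm (i)]
  \item distinct points of $\cC$ have distance at least $L\delta$;
  \item every path of length less than $L\delta$ from a point $x$ to a
    translate $\gamma x$, with $\gamma \ne 1$, meets~$\cC$;
  \item the stabilisers $\Gamma_c$, for $c \in \cC$, are locally
    indicable.
  \end{enumerate}
  Then $\Gamma$ has the Magnus property if and only if every
  $\Gamma_c$ has it.
\end{theorem}

For $\cC = \varnothing$ the hypothesis says that every non-trivial
element moves every point by at least~$L\delta$.  For instance, the
fundamental group of every complete Riemannian manifold with sectional
curvature at most $-1$ and injectivity radius above a universal
constant has the Magnus property.  We make no attempt to estimate~$L$.

Actions of large displacement have been used to transfer other
features of free groups.  Subgroups with few generators are free, by
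work of Gromov, Delzant, Arzhantseva, and Kapovich and
Weidmann~\cite{Gr87,De91,Ar06,KaWe04}; so are ideals with few
generators in the group algebra, by work of Avramidi and
Delzant~\cite{AvDe23}.  In those results the required displacement
grows with the number of generators.  Our difficulty is that the
equation $\langle g \rangle^\Gamma = \langle h \rangle^\Gamma$ may
involve arbitrarily many conjugators, and that $g$ need not satisfy
any small cancellation condition.

We overcome it by finding a subgroup $H$, a free product of a
universally bounded number of factors, such that the whole normal
subgroup $\langle g \rangle^H$ satisfies a small cancellation
condition in~$\Gamma$.  The subgroup comes from minimising the volume
of a quotient graph plus a penalty for its rank; see
Proposition~\ref{prop:key}.  The matching lower bound for the length
of relations is Proposition~\ref{prop:girth}.  Small cancellation
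theory~\cite{DeGr08,Co14} then moves the problem into~$H$, where the
theorems of Magnus and Edjvet apply.  The proof of
Proposition~\ref{prop:girth} uses Magnus' staggered presentations, and
it was prompted by the rank inequalities for one-relator groups of
Louder and Wilton~\cite{LoWi22}.  Carrier graphs of minimal length
were used by White~\cite{Wh02} for hyperbolic $3$-manifolds.

Our method needs both hyperbolicity and local indicability, and it
leaves the following questions open.

\begin{problem}
  Can condition \textup{(iii)} in Theorem~\ref{thm:main} be weakened
  to torsion-freeness?  Does every right-angled Artin group have the
  Magnus property?
\end{problem}

\medskip

\noindent \emph{Notation.}  We write $x^y = y^{-1}xy$, and
$\langle S \rangle^G$ for the normal closure of $S$ in~$G$.  Groups
act on the left.  In a metric space,
$(x|y)_z = \frac12 (d(x,z)+d(y,z)-d(x,y))$ is the Gromov product.  The
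space is \emph{$\delta$-hyperbolic} if
$(x|z)_t \ge \min\{(x|y)_t,(y|z)_t\} - \delta$ for all $x,y,z,t$.  We
denote by $Z^{+r}$ the union of the closed balls of radius $r$ centred
at points of~$Z$, and we call $Z$ \emph{$r$-quasiconvex} if every
geodesic between points of $Z$ lies in~$Z^{+r}$.

\section{Preliminaries and auxiliary results}

By an \emph{$H$-tree} we mean a simplicial tree $T$ with positive edge
lengths on which the group $H$ acts isometrically, without inversions
and with \emph{trivial edge stabilisers}.  A vertex with non-trivial
stabiliser is called \emph{marked}, and so is its image in $Y = T/H$.
A hyperbolic element $u \in H$ has an axis $\Ax(u)$ and a translation
length~$\|u\|$.  We say that $u$ \emph{crosses} an edge $e$ of $Y$
exactly $m$ times if a period of $\Ax(u)$ contains $m$ edges over~$e$.
Elliptic elements cross no edge.  If $J \le H$ contains a hyperbolic
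element, then $T_J$ denotes the minimal $J$-invariant subtree; it is
the union of the axes of the hyperbolic elements of~$J$.

Suppose that $Y$ is finite.  Its \emph{volume} $\vol Y$ is the sum of
its edge lengths.  Its \emph{complexity} $k(Y)$ is its first Betti
number plus the number of marked vertices.  By lifting a maximal
subtree of $Y$ one writes $H$ as a free product of $k(Y)$
\emph{standard factors}: the stabilisers of the lifted marked
vertices, and an infinite cyclic group for each remaining edge.  If
$T = T_H$, then all leaves of $Y$ are marked.  In that case every
proper connected subgraph of $Y$ has smaller complexity.  Moreover,
after erasing unmarked vertices of valency~$2$ (all but one, if $Y$ is
a circle without marked vertices), $Y$ has at most $2k(Y)$ vertices
and $3k(Y)$ edges.  We call this the \emph{coarsest} cell structure.

For any $H$-tree, let $\Pi$ be the free product of the vertex groups
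of the quotient graph of groups and the free group on its edges.  Then
$H$ is a retract of~$\Pi$; see \cite[\S\,I.5]{Se80}.  Hence, for
elements of~$H$, conjugacy and membership in normal closures can be
tested in~$\Pi$.  A period of $\Ax(u)$ spells a cyclically reduced
word in $\Pi$ that is conjugate to~$u$.  In particular, if $e$ is an
edge and $\Pi = B * \langle e \rangle$, with $B$ generated by the
vertex groups and the other edges, then $u$ is conjugate into $B$ if
and only if $u$ does not cross~$e$.

We use two classical results.  Part~(1) is the Freiheitssatz of
Brodski\u{\i}~\cite{Br84} and Howie~\cite{Ho81}, and part~(2) is
Edjvet's theorem~\cite{Ed89}.

\begin{theorem}\label{thm:classical}
  Let $A$ and $B$ be locally indicable groups, and let
  $u,v \in A * B$.
  \begin{enumerate}[\rm (1)]
  \item If $u$ is not conjugate into $A$, then
    $A \cap \langle u \rangle^{A*B} = 1$.
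  \item If $u$ and $v$ have the same normal closure and neither is
    conjugate into $A$ or $B$, then $v$ is conjugate to $u^{\pm1}$.
  \end{enumerate}
\end{theorem}

\begin{lemma}\label{lem:tree}
  Let $T$ be an $H$-tree with locally indicable vertex stabilisers,
  and let $w \in H$ be hyperbolic.
  \begin{enumerate}[\rm (1)]
  \item Every non-trivial element of $\langle w \rangle^H$ crosses all
    the edges that $w$ crosses.  In particular, $\langle w \rangle^H$
    acts freely on~$T$.
  \item If $\langle w' \rangle^H = \langle w \rangle^H$, then $w'$ is
    conjugate in $H$ to $w^{\pm1}$.
  \end{enumerate}
\end{lemma}

\begin{proof}
  Let $w$ cross $e$, and write $\Pi = B * \langle e \rangle$.  Free
  products of locally indicable groups are locally indicable, so
  Theorem~\ref{thm:classical}(1) gives~(1).  In~(2), neither element
  is conjugate into~$B$.  If neither is conjugate into
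  $\langle e \rangle$, we apply Theorem~\ref{thm:classical}(2).
  Otherwise both are, by Theorem~\ref{thm:classical}(1), and factoring
  out $B$ shows that their exponents agree up to sign.
\end{proof}

For the rest of this section, and in Sections~\ref{sec:rank}
and~\ref{sec:closures}, let $\Gamma$, $X$ and $\cC$ satisfy conditions
(i)--(iii) of Theorem~\ref{thm:main}.  We rescale so that
$\delta = 1$.  Finitely many universal lower bounds will be imposed
on~$L$ as we go along.  Points of $\cC$ are called \emph{cone points}.
An element or subgroup is \emph{parabolic} if it fixes a cone point,
and a non-trivial element that is not parabolic is \emph{loxodromic}.

\begin{lemma}\label{lem:cone}
  Let $1 \ne \gamma \in \Gamma$ and $c \in \cC$.
  \begin{enumerate}[\rm (1)]
  \item If $\gamma$ moves some point by less than $L$, then $\gamma$
    is parabolic.
  \item If $\gamma \in \Gamma_c$, then $(x|\gamma x)_c \le 2$ for all
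    $x \in X$.  In particular, $\gamma$ fixes no other cone point.
  \item If $N \nt \Gamma_c$, then every parabolic element of
    $\langle N \rangle^\Gamma$ is conjugate into~$N$.
  \end{enumerate}
\end{lemma}

\begin{proof}
  (1) If $d(x,\gamma x) < L$, a geodesic from $x$ to $\gamma x$
  contains a cone point~$c'$.  Then
  $d(c',\gamma c') \le d(x,\gamma x) < L$, so $\gamma c' = c'$.

  (2) Let $x'$ be the point on a geodesic from $c$ to $x$ at distance
  $\min\{3,d(c,x)\}$ from~$c$.  A geodesic from $x'$ to $\gamma x'$
  contains a cone point, which can only be~$c$.  Thus
  $(x'|\gamma x')_c = 0$.  If $x' \ne x$, then
  $(x'|x)_c = (\gamma x|\gamma x')_c = 3$, and hyperbolicity gives
  $0 \ge \min\{3,(x|\gamma x)_c\} - 2$.

  (3) Triangles in $X$ are $\delta'$-thin for a universal~$\delta'$.
  Suppose that $d(x,c)$ and $d(y,c)$ lie in $[20\delta',40\delta']$
  and that $d(\gamma x,y) \le 15\delta'$ for some
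  $\gamma \in N \smallsetminus \{1\}$.  By (i) and (ii), any path
  formed by geodesics $[x,y]$ and $[y,\gamma x]$ contains~$c$.  The
  second geodesic is too short to do so, hence $c \in [x,y]$.  This
  says that the conjugates of $N$ form a very rotating family with set
  of apices~$\Gamma c$.  For such a family with apices at least
  $200\delta'$ apart, \cite[Thm.~5.3]{DGO17} states that each element
  of the group it generates either lies in a member of the family or
  has unbounded orbits.
\end{proof}

We need the small cancellation theorem of Delzant and
Gromov~\cite{DeGr08}, in the form due to Coulon~\cite{Co14}.  It holds
for any action on a geodesic $1$-hyperbolic space.

\begin{proposition}\label{prop:sc}
  There is a universal constant $\Lambda \ge 1$ with the following
  property.  Let $N \nt H \le \Gamma$, let $D \ge 2$, and let
  $Z \subseteq X$ be unbounded, $H$-invariant and $D$-quasiconvex.
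  Suppose that $\Delta \ge 2D$ satisfies
  \[
    \diam \big( Z^{+12D} \cap \gamma Z^{+12D} \big) \le \Delta \qquad
    \text{for all $\gamma \in \Gamma \smallsetminus H$,}
  \]
  and that each non-trivial element of $N$ moves every point of $X$ by
  at least~$\Lambda\Delta$.  Then
  $\langle N \rangle^\Gamma \cap H = N$, and no non-trivial element of
  $\langle N \rangle^\Gamma$ fixes a point of~$X$.
\end{proposition}

\begin{proof}
  We quote \cite[Thm.~4.3]{CoOs19}.  A subset $Q$ of a
  $\delta$-hyperbolic length space is called strongly quasiconvex if
  $d(x,Q) \le (y|y')_x + 2\delta$ for all $x$ and all $y,y' \in Q$,
  and the path metric of $Q$ exceeds $d$ by at most~$8\delta$.  There
  are universal constants $\delta_0,\Delta_0,\rho_0 > 0$ such that the
  following holds for the $\Gamma$-orbit of a pair $(N,Q)$, with $Q$
  strongly quasiconvex and $N \nt \Gamma_Q$.  Suppose that
  $\delta \le \delta_0$, that the $5\delta$-neighbourhoods of distinct
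  translates of $Q$ meet in diameter at most~$\Delta_0$, and that
  non-trivial elements of $N$ move all points by at least
  $2\pi \sinh \rho_0$.  Then $\Gamma_Q/N$ embeds into
  $\Gamma/\langle N \rangle^\Gamma$, and the quotient map is injective
  on the set of elements that move a given point by at most
  $\rho_0/100$.

  Regard $X$ as $2D$-hyperbolic and put $Q = Z^{+D}$.  Two points
  $y,y' \in Q$ are joined within $Q$, by way of points of~$Z$, by a
  path of length at most $d(y,y') + 4D$, and
  $d(x,Q) \le (y|y')_x + 2D + 4$ for all~$x$.  So $Q$ is strongly
  quasiconvex.  As $Z$ is unbounded, $\Gamma_Q = H$.  It remains to
  multiply the metric by $\min\{\delta_0,\Delta_0\}/\Delta$ and to
  choose $\Lambda \ge 2\pi \sinh \rho_0 / \min\{\delta_0,\Delta_0\}$.
\end{proof}

\section{Free products of locally indicable groups}

A consequence of a relator $w$ can be much shorter than~$w$.  For
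instance, $[a,b]$ is a consequence of $a^n b$.  The next result says
that this happens only if $w$ is carried by a graph that is both short
and simple.

\begin{proposition}\label{prop:girth}
  Let $T$ be an $H$-tree with finite quotient and locally indicable
  vertex stabilisers, and let $w \in H$ be hyperbolic.  Then there is
  a finitely generated subgroup $J \le H$ with $w \in J$ and
  $T_J = J \cdot \Ax(w)$ such that
  \[
    \|\rho\| \ge k(T_J/J) \cdot \vol(T_J/J) \qquad \text{for all
      $\rho \in \langle w \rangle^H \smallsetminus \{1\}$.}
  \]
\end{proposition}

\begin{proof}
  By Lemma~\ref{lem:tree}, $\langle w \rangle^H$ acts freely on~$T$.
  There are only finitely many edge lengths, so we may fix a
  non-trivial $\rho \in \langle w \rangle^H$ of least translation
  length.  Put
  \[
    U = \{ u \in H \mid \Ax(w) \cap u\Ax(w) \text{ contains an edge} \}.
  \]
  Since edge stabilisers are trivial, $U$ is a finite union of double
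  cosets of~$\langle w \rangle$.  For a subgroup $K \le H$ containing
  $w$, put $K^\circ = \langle K \cap U \rangle$.  Only finitely many
  groups arise in this way.  They are finitely generated, and
  $T_{K^\circ} = K^\circ \cdot \Ax(w)$ because the right-hand side is
  connected.  Call $K$ \emph{good} if $\langle w \rangle^K$ contains
  an $H$-conjugate of~$\rho$.

  \smallskip

  \noindent \emph{Step 1: if $K$ is good, so is $J = K^\circ$.}  Put
  $N = \langle w \rangle^K$; we may suppose that $\rho \in N$.  If
  $u \in K$ and $uT_J$ shares an edge with $T_J$, then $u \in J$, by
  the definition of~$U$.  Call the subtrees $uT_J$, for $u \in K$, and
  the edges lying in none of them the \emph{pieces} of~$T$.  Distinct
  pieces meet in at most a vertex.  Hence the incidence graph $S$ of
  pieces and vertices of $T$ is a tree, on which $K$ acts.

  The stabiliser of the piece $T_J$ is~$J$.  Edge stabilisers of $S$
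  fix vertices of~$T$, so they meet $N$ trivially.  We may therefore
  replace the vertex group $J$ by $J/\langle w \rangle^J$ in the graph
  of groups $S/K$, and obtain a graph of groups with fundamental
  group~$K/N$.  This shows that $N \cap J = \langle w \rangle^J$.
  Furthermore, $N$ is generated by elements that fix vertices of~$S$,
  so $S/N$ is a tree.

  Assume that $\Ax(\rho)$ is not contained in one piece.  Then it is a
  concatenation of finite segments lying in successive pieces, and it
  determines a $\rho$-invariant line in~$S$.  A period of this line
  maps to a closed path in the tree $S/N$, which must turn back in at
  least two places.  It cannot turn back at a vertex of~$T$, because
  $N$ acts freely on~$T$.  So the period contains at least two
  segments, and the two endpoints of one of them lie in the same
  $N$-orbit.  This gives a non-trivial element of $N$ with translation
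  length less than $\|\rho\|$, a contradiction.  Hence
  $\Ax(\rho) \subseteq uT_J$ for some $u \in K$, and
  $\rho^u \in N \cap J = \langle w \rangle^J$.

  \smallskip

  \noindent \emph{Step 2.}  As $H$ is good, we can choose $J$ minimal
  among the good groups of the form~$K^\circ$.  We may suppose that
  $\rho \in \langle w \rangle^J$.  Put $Y = T_J/J$ and $k = k(Y)$.  It
  suffices to show that $\rho$ crosses each edge $e$ of $Y$ at least
  $k$ times.

  Assume that $\rho$ crosses $e$ exactly $m < k$ times.  Since $w$
  crosses every edge of~$Y$, Lemma~\ref{lem:tree} gives $m \ge 1$.
  Fix a lift $\tilde e$ of $e$, and let
  $u_1 \tilde e, \ldots, u_m \tilde e$, with $u_i \in J$, be the edges
  over $e$ in a period of~$\Ax(\rho)$.  The $k$ standard factors of
  $J$ are non-trivial, finitely generated and locally indicable, so
  $\operatorname{Hom}(J,\Z)$ has rank at least~$k$.  Thus there is an
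  epimorphism $\chi \colon J \to \Z$ that satisfies the $m$ linear
  conditions
  \[
    \chi(w) = 0, \qquad \chi(u_1) = \ldots = \chi(u_m).
  \]

  Put $K = \ker\chi$ and choose $s \in J$ with $\chi(s) = 1$.  The
  edges of $T_J/K$ over $e$ are the images $e_j$ of $s^j \tilde e$,
  for $j \in \Z$, and $\rho$ crosses only one of them.  The group
  $\langle w \rangle^J$ is the normal closure in $K$ of the elements
  $w_i = s^i w s^{-i}$.  There are integers $\alpha \le \beta$ such
  that the least and the greatest $j$ for which $w_i$ crosses $e_j$
  are $i + \alpha$ and $i + \beta$.

  Form the group $\Pi$ for the $K$-tree $T_J$, and write
  $\Pi = B * \langle e_j \mid j \in \Z \rangle$.  We identify $\rho$
  and the $w_i$ with their cyclically reduced words.  Put
  \[
    \Pi_i = B * \langle e_{i+\alpha}, \ldots, e_{i+\beta} \rangle
    \qquad \text{and} \qquad
    \overline{\Pi}_i = \Pi_i / \langle w_i \rangle^{\Pi_i}.
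  \]
  By Theorem~\ref{thm:classical}(1), the group
  $B * \langle e_{i+\alpha+1}, \ldots, e_{i+\beta} \rangle$ embeds
  into both $\overline{\Pi}_i$ and~$\overline{\Pi}_{i+1}$.  The
  quotient of $\Pi$ by all the $w_i$ is the iterated amalgam of the
  $\overline{\Pi}_i$ along these subgroups, so each $\overline{\Pi}_i$
  embeds into it.  Now $\rho$ lies in some $\Pi_i$ and is trivial in
  the amalgam.  Hence $\rho \in \langle w_i \rangle^{\Pi}$, and
  therefore $\rho \in \langle w_i \rangle^K$.  Conjugation by $s^i$
  shows that $K$ is good.  By Step~1, so is $K^\circ \le K < J$,
  contrary to the choice of~$J$.
\end{proof}

We also need to know that an overlap between subtrees can be traded
for a loss of volume.  Here $\len$ denotes total length.

\begin{lemma}\label{lem:fold}
  Let $H' = H * \langle \gamma \rangle$, with $\gamma$ of infinite
  order, and let $T'$ be a minimal $H'$-tree.  Let $S \subseteq T'$ be
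  an $H$-invariant subtree such that $S/H$ is finite and
  $S \cap \gamma S \ne \varnothing$.  Then
  \[
    \len(S \cap \gamma S) \le \vol(S/H) - \vol(T'/H').
  \]
\end{lemma}

\begin{proof}
  The set $H'S$ is connected, so it equals~$T'$.  Consider the
  Bass--Serre tree with vertices $uH$ and, for each $u \in H'$, an
  edge from $uH$ to~$u\gamma H$.  For an edge $e$ of $T'$, the
  vertices $uH$ with $e \subseteq uS$ span a non-empty forest.  Since
  $e$ has trivial stabiliser, its vertices correspond to the edges of
  $S/H$ that come from the orbit $H'e$, and its edges correspond to
  the edges of $S \cap \gamma S$ in~$H'e$.  A finite non-empty forest
  has more vertices than edges.  Multiply by the length of $e$ and sum
  over the orbits.
\end{proof}

\section{Subgroups of small rank}\label{sec:rank}

With $\Lambda$ as in Proposition~\ref{prop:sc}, we fix
\[
  p = \lceil 48\Lambda \rceil, \qquad R = 21p+1, \qquad
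  \eta = 1/(20R).
\]
The constants $C, C_1, C_2, D, D'$ below depend only on~$R$, and $L$
is taken large in comparison with them.

The \emph{rank} $\rk H$ of $H \le \Gamma$ is the least number of
subgroups, each cyclic or parabolic, that generate~$H$.  We call $H$
\emph{admissible} if $\rk H \le R$ and $H$ contains a loxodromic
element.  A \emph{model} for an admissible group $H$ is a minimal
$H$-tree $T$ with finite quotient, together with an equivariant map
$f \colon T \to X$ that sends marked vertices to cone points and
satisfies
\begin{equation}\label{equ:model}
  (1-\eta)\, d(a,b) - C \le d(fa,fb) \le d(a,b) \qquad
  \text{for all $a,b \in T$.}
\end{equation}
The next proposition fixes~$C$.  It is a variant of the freeness
theorems in \cite{Gr87,De91,Ar06,KaWe04}.  We include a proof because
we need cone points and a multiplicative constant close to~$1$.

\begin{proposition}\label{prop:model}
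  There is a constant $C$ such that, for large $L$, every admissible
  group $H$ has a model of complexity $\rk H$.  Moreover, if $H$ is
  generated by $\rk H$ subgroups, each cyclic or parabolic, then $H$
  is their free product, and the cyclic ones are infinite.
\end{proposition}

\begin{proof}
  Put $r = \rk H$ and take $r$ such subgroups.  Let $F$ be their
  abstract free product, with each cyclic one replaced by~$\Z$, and
  let $\varphi \colon F \to H$ be the natural epimorphism.  A
  \emph{configuration} is an $F$-tree $T$ with finite quotient of
  complexity at most~$r$, together with a $\varphi$-equivariant
  $1$-Lipschitz map $f \colon T \to X$, such that $f(v) \in \cC$ and
  $\varphi$ is injective on $F_v$ for each marked vertex~$v$.
  Configurations exist.  Since $\rk H = r$, the complexity of a
  configuration is exactly~$r$, no standard factor lies in
  $\ker\varphi$, and no two standard factors map into the same
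  group~$\Gamma_c$.

  Consider the configurations with the largest possible number of
  marked vertices in the quotient, and let $\nu$ be the infimum of
  their volumes.  Choose one of them, $(T,f)$, such that $Y = T/F$ has
  volume at most $\nu + 1$.  We may suppose that $T$ is minimal and
  has the coarsest cell structure.

  \smallskip

  \noindent \emph{Step 1: embedded circles in $Y$ have length at least
    $L$, and marked vertices of $T$ are at least $L$ apart.}  Given a
  shorter circle, take a maximal subtree that contains all of its
  edges but one.  The generator $t$ belonging to that edge moves a
  point by less than~$L$.  So $\varphi(t) \ne 1$ fixes a cone
  point~$c$, and it has infinite order by~(iii).  Replace the edge by
  one that leads to a new vertex with group $\langle t \rangle$,
  mapped to~$c$.  This configuration has more marked vertices, a
  contradiction.

  It follows that a segment of length less than $L$ without marked
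  interior vertices embeds into~$Y$, because it maps to $Y$ locally
  injectively.  If both its endpoints were marked, they would have the
  same image in~$\cC$, and their stabilisers would be two standard
  factors.  This is impossible.

  \smallskip

  \noindent \emph{Step 2.}  Let $(T_1,f_1)$ be a configuration with as
  many marked vertices as $(T,f)$ and with volume at most
  $\nu + \kappa$.  Let $[a,b] \subseteq T_1$ embed into $T_1/F$ and
  contain at most $4R+2$ vertices, at most one of them marked.  We
  claim that
  \begin{equation}\label{equ:steiner}
    d(f_1a,f_1b) \ge d(a,b) - 2\kappa - C_1.
  \end{equation}
  List the endpoints and vertices of the segment in order, as
  $a = a_0, \ldots, a_n = b$.  By tree
  approximation~\cite[Ch.~6]{Bow06}, the points $f_1a_i$ span a finite
  tree $S \subseteq X$ in which their mutual distances exceed those in
  $X$ by at most a constant depending only on~$R$.  The closed tour
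  through these points covers $S$ at least twice, so
  \[
    2\len S \le d(a,b) + d(f_1a,f_1b) + C_1.
  \]
  In the quotient graph of groups replace the arc $[a,b]$ by $S$,
  attaching at $f_1a_i$ the edges and the group that were attached
  at~$a_i$.  The result is a configuration with the same number of
  marked vertices.  Hence $\len S \ge d(a,b) - \kappa$, and
  \eqref{equ:steiner} follows.

  \smallskip

  \noindent \emph{Step 3: if $[a,b] \subseteq T$ has length less than
    $L/2$, then $d(fa,fb) \ge d(a,b) - C$.}  If the segment embeds
  into $Y$, Step~2 gives this with the constant $C_2 = C_1 + 2$.
  Otherwise it has a marked interior vertex~$v$; put $c = f(v)$.  Both
  $[v,a]$ and $[v,b]$ embed into~$Y$.  The open ball of radius $L/2$
  about the image of $v$ is a tree.  Hence there is
  $u \in F_v \smallsetminus \{1\}$ such that $[v,a]$ and $[v,ub]$
  share an initial segment $[v,z]$, with $z \ne v$, and their union
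  embeds into~$Y$.  The estimates for $[v,a]$ and $[v,ub]$ give
  \[
    (fa|f(ub))_c \ge d(v,z) - C_2.
  \]
  By Lemma~\ref{lem:cone}(2), $(fb|f(ub))_c \le 2$.  Thus
  $(fa|fb)_c \le 3$ or $(fa|f(ub))_c \le 3$.

  In the first case, $d(fa,fb) \ge d(a,b) - 2C_2 - 6$.  In the second
  case, $d(v,z) \le C_2 + 3$.  We then unfold $Y$: we attach a second
  copy of $[v,z]$ at $v$, and move the branch $[z,ub]$ to the end of
  this copy.  The volume grows by at most $C_2+3$.  In the new
  configuration, the path from $a$ through $v$ to $b$ is represented
  by a segment that embeds into the quotient, with the same length and
  the same image in~$X$.  Step~2 applies with $\kappa = C_2 + 4$.

  \smallskip

  \noindent \emph{Step 4.}  Divide a segment of length $s \ge L/2$
  into $m$ equal parts with length between $L/10$ and $L/5$, and let
  $y_0, \ldots, y_m$ be the images of the division points.  By Step~3,
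  $d(y_{i-1},y_i) \ge s/m - C > C+2$ and
  $(y_{i-1}|y_{i+1})_{y_i} \le C/2$.  If
  $(y_0|y_i)_{y_{i-1}} \le C/2+1$, then
  $(y_0|y_{i-1})_{y_i} > C/2+1$, and hyperbolicity gives
  $(y_0|y_{i+1})_{y_i} \le C/2+1$.  By induction this holds for
  all~$i$.  Hence
  \[
    d(y_0,y_m) \ge s - m(2C+2) \ge (1-\eta)s
  \]
  for large $L$, and \eqref{equ:model} holds.  In particular,
  $\ker\varphi$ contains no hyperbolic element.  It meets vertex
  stabilisers trivially, so $\varphi$ is an isomorphism.
\end{proof}

Let $(T,f)$ be any model for~$H$.  By~\eqref{equ:model}, a parabolic
subgroup of $H$ has bounded orbits in $T$ and thus fixes a vertex.  It
follows that the stabilisers of the marked vertices are exactly the
non-trivial groups $H \cap \Gamma_c$, and that the hyperbolic elements
of $H$ are exactly the loxodromic ones.  We record three consequences.
\begin{enumerate}[\rm (M1)]
\item The complexity of $T/H$ is $\rk H$.  Indeed, it does not depend
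  on the model: the marked vertices count the $H$-orbits of cone
  points with non-trivial stabiliser, and the first Betti number is
  the rank of the free group obtained by killing all parabolic
  elements.
\item Marked vertices of $T$ are at least $L$ apart, and embedded
  circles in $T/H$ have length at least~$L$.  The image of an axis in
  $T/H$ contains a circle or two marked vertices, so it has volume at
  least~$L$.
\item If $J \le H$ is admissible, then $(T_J,f)$ is a model for~$J$.
  The quotient is finite because $J$ is generated by finitely many
  subgroups that are cyclic or fix a vertex.
\end{enumerate}
We define $\ell(H) \ge L$ to be the infimum of $\vol(T/H)$ over all
models for~$H$.

\begin{lemma}\label{lem:compare}
  There are constants $D \ge 2$ and $D' \ge 2D$ such that the
  following holds for large~$L$.  Let $H \le H'$ be admissible, with
  models $(T,f)$ and $(T',f')$, and put $Z = f(T)$.
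  \begin{enumerate}[\rm (1)]
  \item The set $Z$ is $D$-quasiconvex.  For each loxodromic
    $u \in H$, the images of its axes in $T$ and $T'$ lie in the
    $D$-neighbourhoods of one another.
  \item $\ell(H) \le \vol(T'_H/H) \le (1+2\eta)\,\ell(H)$.
  \item For $\gamma \in H'$ we have
    $\diam(Z^{+12D} \cap \gamma Z^{+12D}) \le
    \len(T'_H \cap \gamma T'_H) + D'$.
  \end{enumerate}
\end{lemma}

\begin{proof}
  Part (1) is the stability of quasi-geodesics.  Since $T$ is a union
  of axes, it implies that $Z \subseteq f'(T'_H)^{+D}$.

  (2) The first inequality holds by (M3).  Give $T$ the coarsest cell
  structure.  Choose an equivariant map $q$ from its vertices to $T'$
  with $d(fv,f'qv) \le D$; a marked vertex $v$ is sent to the vertex
  fixed by~$H_v$.  Extend $q$ over the edges by geodesics.  Its image
  is an $H$-invariant subtree, so it contains~$T'_H$.  There are at
  most $3R$ orbits of edges and $\vol(T/H) \ge L$, hence
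  \[
    \vol(T'_H/H) \le \frac{\vol(T/H) + 3R(2D+C)}{1-\eta} \le
    (1+2\eta)\vol(T/H).
  \]
  Now take the infimum over all models $(T,f)$.

  (3) Let $x,y$ lie in the intersection.  There are $a,b \in T'_H$ and
  $a',b' \in \gamma T'_H$ such that $f'a, f'a'$ are within $13D$ of
  $x$, and $f'b, f'b'$ are within $13D$ of~$y$.  Then $d(a,a')$ and
  $d(b,b')$ are at most $2(26D+C)$.  So $[a,b] \cap [a',b']$ has
  length at least $d(a,b) - 4(26D+C)$, while
  $d(x,y) \le d(a,b) + 26D$.
\end{proof}

The main result of this section enlarges a given subgroup to one whose
overlaps are short.

\begin{proposition}\label{prop:key}
  Let $H_0 \le H_*$ be admissible.  Let $\tau > 0$ and let
  $n \le R-1$ be an integer such that
  $\ell(H_*) + \tau \rk H_* \le n\tau$.  Then there is an admissible
  group $H \ge H_0$ of rank at most~$n$, with a model $(T,f)$, such
  that
  \begin{enumerate}[\rm (1)]
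  \item $T_{H_0}$ maps onto $T/H$;
  \item for $Z = f(T)$ and all $\gamma \in \Gamma \smallsetminus H$,
    \[
      \diam \big( Z^{+12D} \cap \gamma Z^{+12D} \big) \le
      2\min\{\tau, \vol(T/H)\} + D'.
    \]
  \end{enumerate}
\end{proposition}

\begin{proof}
  Put $\Phi(H) = \ell(H) + \tau \rk H$, and let $\Phi_0 \le n\tau$ be
  the infimum of $\Phi$ over all admissible groups containing~$H_0$.
  Choose such a group $H_1$ with $\Phi(H_1) < \Phi_0 + \tau/4$, and put
  $r = \rk H_1$.  Then $r \le n$ and $\ell(H_1) \le R\tau$.  By
  Lemma~\ref{lem:compare}(2), every model $T'$ for an admissible
  overgroup of $H_1$ satisfies
  \begin{equation}\label{equ:H1}
    \vol(T'_{H_1}/H_1) \le \ell(H_1) + \tau/10.
  \end{equation}
  Let $\mathcal{F}$ be the set of subgroups of rank at most $r$ that
  contain~$H_1$.

  \smallskip

  \noindent \emph{Step 1.}  Let $H \in \mathcal{F}$, and let $T'$ be a
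  model for an admissible overgroup of~$H$.  We claim that
  \begin{equation}\label{equ:onto}
    T'_{H_0} \text{ maps onto } T'_H/H, \qquad \text{and} \qquad
    \rk H = r.
  \end{equation}
  The image $Y_0$ of $T'_{H_0}$ is a connected subgraph, of volume at
  most $\ell(H_1) + \tau/10$ by~\eqref{equ:H1}.  Let $H'' \ge H_0$ be
  the stabiliser in $H$ of the component of the preimage of $Y_0$ that
  contains~$T'_{H_0}$.  Then $\rk H'' \le k(Y_0)$ and
  $\ell(H'') \le \vol Y_0$.  If either assertion in \eqref{equ:onto}
  fails, then $k(Y_0) \le r-1$ by (M1).  This gives
  $\Phi(H'') \le \Phi(H_1) + \tau/10 - \tau < \Phi_0$, a
  contradiction.

  \smallskip

  \noindent \emph{Step 2: $\mathcal{F}$ has a maximal element.}  Call
  $H$ \emph{full} if each $H \cap \Gamma_c$ is trivial or equal
  to~$\Gamma_c$.  Every member of $\mathcal{F}$ lies in a full member.
  Indeed, among the members containing it take one whose quotient
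  graph has the largest number $m$ of marked vertices.  Replace each
  of its $m$ parabolic standard factors by the group $\Gamma_c$
  containing it.  The $r$ groups thus obtained generate a member $H$
  of~$\mathcal{F}$.  By \eqref{equ:onto} and
  Proposition~\ref{prop:model}, $H$ is their free product.  So these
  $m$ groups $\Gamma_c$ are pairwise non-conjugate in~$H$.  By the
  choice of $m$ they account for all marked vertices, and $H$ is full.

  It remains to bound the length of a chain
  $H_2 < H_3 < \ldots < H_j$ of full members.  Take a model $T'$ for
  $H_j$ with the coarsest cell structure, and put
  $Y_i = T'_{H_i}/H_i$, with the cell structure inherited from~$T'$.
  By \eqref{equ:onto}, the cellular maps
  $Y_1 \to Y_2 \to \ldots \to Y_j$ are surjective.

  Suppose that $Y_i \to Y_{i+1}$ is bijective for some $i \ge 2$.  Both
  graphs have complexity~$r$, so they have the same marked vertices.
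  By fullness, they have the same vertex groups.  Hence
  $H_i = H_{i+1}$, which is not the case.  Therefore $j$ is at most
  one more than the number of cells of~$Y_1$.

  Now $Y_1$ is the image of at most $3R$ segments of~$T'$, each of
  length at most $\ell(H_1) + \tau/10$.  By (M2), a segment of length
  less than $L$ is the union of at most two segments that embed into
  $T'/H_j$, so it contains at most $4R$ vertices.  Thus the number of
  cells of $Y_1$ has a bound that does not depend on the chain.

  \smallskip

  \noindent \emph{Step 3.}  Let $H$ be maximal in $\mathcal{F}$, and
  let $(T,f)$ be a model for~$H$.  Then (1) holds
  by~\eqref{equ:onto}.  Let $\gamma \notin H$ and put
  $H' = \langle H, \gamma \rangle$.  By maximality,
  $\rk H' = r+1 \le R$.  Proposition~\ref{prop:model} shows that
  $H' = H * \langle \gamma \rangle$, with $\gamma$ of infinite order.
  Let $T'$ be a model for $H'$ and put
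  $\lambda = \len(T'_H \cap \gamma T'_H)$.  If $\lambda > 0$, then
  Lemma~\ref{lem:fold} yields
  \[
    \lambda \le \vol(T'_H/H) - \vol(T'/H').
  \]
  On the one hand, this gives $\lambda \le 2\vol(T/H)$, by
  Lemma~\ref{lem:compare}(2).  On the other hand, \eqref{equ:H1} and
  \eqref{equ:onto} give $\vol(T'_H/H) \le \ell(H_1) + \tau/10$, while
  \[
    \vol(T'/H') \ge \Phi_0 - (r+1)\tau > \ell(H_1) - 5\tau/4.
  \]
  Hence $\lambda \le 2\tau$, and (2) follows from
  Lemma~\ref{lem:compare}(3).
\end{proof}

\section{Groups acting on hyperbolic spaces}\label{sec:closures}

In this section we prove Theorem~\ref{thm:main}.  For a loxodromic
element $x$ we put
\[
  V(x) = \inf \{ \ell(J) \mid x \in J \le \Gamma,\ \rk J \le p \} \ge L.
\]
If $T$ is a model for a group $H$ containing $x$, we write $Y_x$ for
the image of $\Ax(x)$ in $Y = T/H$.

\begin{lemma}\label{lem:long}
  In this situation, each non-trivial element of $\langle x \rangle^H$
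  moves every point of $X$ by at least
  $\frac12 \min\{ V(x),\, p \vol Y_x \}$.
\end{lemma}

\begin{proof}
  Let $\rho$ be such an element, and take $J$ from
  Proposition~\ref{prop:girth}.  If $k(T_J/J) \le p$, then
  $\|\rho\| \ge \vol(T_J/J) \ge V(x)$.  Otherwise
  $\|\rho\| \ge p \vol Y_x$, because $T_J/J$ maps onto~$Y_x$.
  Finally, \eqref{equ:model} gives
  $d(y,\rho y) \ge \lim_{i} d(y,\rho^i y)/i \ge \|\rho\|/2$ for all
  $y \in X$.
\end{proof}

We call loxodromic elements $g$ and $h$ \emph{close} if
$\langle g \rangle$ and $\langle h \rangle$ have models whose images
contain points at distance at most~$L$.  By
Lemma~\ref{lem:compare}(1), their axes in any model for a group
containing both are then joined by a segment, the \emph{bridge}, of
length at most $2(L+2D+C) \le 3L$.  Suppose that $J_1 \ni g$ and
$J_2 \ni h$ are subgroups of that group.  The union of $T_{J_1}$,
$T_{J_2}$ and the bridge has connected orbit under
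$\langle J_1,J_2 \rangle$.  Therefore
\begin{equation}\label{equ:bridge}
  T_{\langle J_1,J_2 \rangle} \subseteq \langle J_1,J_2 \rangle \cdot
  \big( T_{J_1} \cup T_{J_2} \cup \text{bridge} \big).
\end{equation}

\begin{proposition}\label{prop:pair}
  Let $g$ and $h$ be close loxodromic elements.  Then there are an
  admissible group $H$ containing both and an element $x \in \{g,h\}$
  such that every $N \nt H$ with $N \le \langle x \rangle^H$ satisfies
  $\langle N \rangle^\Gamma \cap H = N$, and
  $\langle N \rangle^\Gamma$ contains no non-trivial parabolic element.
\end{proposition}

\begin{proof}
  We look for a group $H \ni g,h$ with a model $(T,f)$, an element
  $x \in \{g,h\}$ and a number $\tau$ such that
  Proposition~\ref{prop:key}(2) holds and
  \begin{equation}\label{equ:goal}
    L/p \le \tau \le V(x)/p, \qquad \vol Y \le 8 \vol Y_x.
  \end{equation}
  By symmetry we may suppose that $V(g) \ge V(h)$.  Choose
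  $J_g \ni g$ and $J_h \ni h$ of rank at most $p$ with
  $\ell(J_g) \le 2V(g)$ and $\ell(J_h) \le 2V(h)$.  By
  Lemma~\ref{lem:compare}(2) and \eqref{equ:bridge}, the group
  $H_* = \langle J_g,J_h \rangle$ satisfies
  \[
    \ell(H_*) \le 4V(g) + 4V(h) + 3L \le 11V(g) \qquad \text{and}
    \qquad \rk H_* \le 2p.
  \]
  Apply Proposition~\ref{prop:key} with
  $H_0 = \langle g, J_h \rangle$, $\tau = V(g)/p$ and $n = 13p$.  For
  the resulting group $H$, part (1) of that proposition and
  \eqref{equ:bridge} give
  \[
    \vol Y \le \vol Y_g + 4V(h) + 3L \le \vol Y_g + 7V(h).
  \]
  If $\vol Y_g \ge V(h)$, then \eqref{equ:goal} holds with $x = g$.

  Otherwise $\ell(H) \le 8V(h)$ and $\rk H \le 13p$.  We apply
  Proposition~\ref{prop:key} a second time, with this group in the
  role of $H_*$ and with $H_0 = \langle g,h \rangle$, $\tau = V(h)/p$
  and $n = 21p$.  For the new group $H$ we get
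  \[
    \vol Y \le \vol Y_g + \vol Y_h + 3L \le
    5\max\{\vol Y_g, \vol Y_h\},
  \]
  by (M2).  Now \eqref{equ:goal} holds for an element $x$ that attains
  the maximum.

  In both cases put $\mu = \min\{\tau, \vol Y\}$.  Then
  $\mu \ge L/p \ge D'$, so the overlaps of $Z = f(T)$ are bounded by
  $\Delta = 3\mu \ge 2D$.  By Lemma~\ref{lem:long} and
  \eqref{equ:goal}, each non-trivial element of $\langle x \rangle^H$
  moves every point of $X$ by at least
  $p\mu/16 \ge \Lambda\Delta$.  Thus Proposition~\ref{prop:sc} applies
  to~$N$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
  By Lemma~\ref{lem:cone}(2), an element of $\Gamma$ that conjugates a
  non-trivial element of $\Gamma_c$ into $\Gamma_c$ lies
  in~$\Gamma_c$.  Hence the Magnus property passes from $\Gamma$ to
  each~$\Gamma_c$.  Conversely, suppose that all $\Gamma_c$ have the
  Magnus property, and let $g,h \ne 1$ have the same normal closure
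  in~$\Gamma$.

  \smallskip

  \noindent \emph{Case 1: both elements are parabolic.}  Let
  $g \in \Gamma_c$.  By Lemma~\ref{lem:cone}(3) we may replace $h$ by
  a conjugate and suppose that $h \in \langle g \rangle^{\Gamma_c}$.
  Likewise $g$ is conjugate into $\langle h \rangle^{\Gamma_c}$, and
  the conjugating element lies in~$\Gamma_c$.  So $g$ and $h$ have the
  same normal closure in $\Gamma_c$, and they are conjugate or
  inverse-conjugate.

  \smallskip

  \noindent \emph{Case 2: one of them, say $g$, is loxodromic.}
  Proposition~\ref{prop:pair}, applied to the pair $(g,g)$, shows that
  $h$ is loxodromic too.

  We first arrange that the elements are close.  Choose points $o$ and
  $o'$ in the images of models for $\langle g \rangle$
  and~$\langle h \rangle$.  Put
  $\Gamma^* = \Gamma * \langle t \rangle$.  Form a space $X^*$ from
  the copies $uX$ of $X$, for $u\Gamma \in \Gamma^*/\Gamma$, by adding
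  a segment of length $L$ from $uo$ to $uto'$ for each
  $u \in \Gamma^*$.  These segments join the copies in the pattern of
  a tree, so $X^*$ is geodesic and $1$-hyperbolic.  The set
  $\Gamma^*\cC$ satisfies (i) and~(iii).

  To check (ii), consider a path of length less than $L$ from $x$ to
  $\gamma x$, with $\gamma \ne 1$.  It does not run through a whole
  connecting segment.  If $x$ lies inside such a segment, the path
  leaves it and enters its translate through corresponding endpoints,
  since it would otherwise have length at least~$L$.  Discarding the
  parts in connecting segments therefore leaves a path within one copy
  of $X$ from some point $y$ to~$\gamma y$.  This path meets a cone
  point.

  The elements $g$ and $tht^{-1}$ are close and have the same normal
  closure in~$\Gamma^*$.  As $\Gamma$ is a retract of $\Gamma^*$, it
  suffices to show that they are conjugate or inverse-conjugate there.
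  So we may suppose that $g$ and $h$ are close in~$\Gamma$.

  Take $H$ and $x$ from Proposition~\ref{prop:pair}, and write
  $\{g,h\} = \{x,y\}$.  Then
  \[
    y \in \langle x \rangle^\Gamma \cap H = \langle x \rangle^H.
  \]
  Consequently the proposition also applies to
  $N = \langle y \rangle^H$, and it gives
  \[
    x \in \langle y \rangle^\Gamma \cap H = \langle y \rangle^H.
  \]
  Thus $g$ and $h$ have the same normal closure in~$H$.  They act
  hyperbolically on a model for~$H$, so they are conjugate or
  inverse-conjugate by Lemma~\ref{lem:tree}(2).
\end{proof}

\section{Relatively hyperbolic groups and lattices}

In this section we derive Theorems~\ref{thm:relhyp}
and~\ref{thm:lattices}.  For the first one, we need to push the cone
points apart while keeping the hyperbolicity constant fixed.

\begin{proof}[Proof of Theorem~\ref{thm:relhyp}]
  Let $W$ be the cusped Cayley graph of Groves and
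  Manning~\cite[\S\,3]{GrMa08}; for a hyperbolic group it is just a
  Cayley graph.  It is locally finite and hyperbolic.  The group $G$
  acts freely on its vertices, with finitely many orbits at each
  depth.  For all large~$m$, the vertices of depth at least $m$ span a
  disjoint union of convex subgraphs, the $m$-horoballs.  These are at
  least $2m$ apart, and their stabilisers are the conjugates of
  the~$P_i$.

  Let $\pi \colon W \to X_m$ collapse each $m$-horoball to a vertex,
  and let $\cC$ be the set of these vertices.  If $x,y$ are vertices
  with $d(\pi x,\pi y) \le 1$, then $d(x,y) \le 1$, or both lie within
  distance $1$ of the same $m$-horoball.  By convexity, the image of a
  geodesic $[x,y]$ has diameter at most a constant $M$ that does not
  depend on~$m$.  By a criterion of Kapovich and
  Rafi~\cite[Prop.~2.5]{KaRa14}, the target of a $1$-Lipschitz map of
  graphs that is surjective on vertices and has this property is
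  hyperbolic, with a constant depending only on $M$ and the
  hyperbolicity constant of the source.  So all $X_m$ are
  $\delta$-hyperbolic for one $\delta > 0$.

  Fix $m \ge L\delta$.  Then conditions (i) and (iii) of
  Theorem~\ref{thm:main} hold.  A path of length less than $L\delta$
  from $x$ to $\gamma x$ that avoids $\cC$ lifts to~$W$.  Hence
  $\gamma$ moves a vertex of depth at most $m$ by at most
  $L\delta + 2$.  Such elements $\gamma$ fall into finitely many
  conjugacy classes.  Choose $G_0 \nt G$ of finite index avoiding the
  non-trivial ones.  Then every $\Gamma \le G_0$ satisfies~(ii), and
  Theorem~\ref{thm:main} gives the first assertion.

  Torsion-free nilpotent groups are locally indicable, and those of
  class at most $2$ have the Magnus property
  by~\cite[Prop.~3.2]{KMP23}.  This gives the second assertion.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lattices}]
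  We regard $\mathcal{G}$ as a linear group through the adjoint
  representation.  First suppose that it has real rank one.  Then $G$
  is finitely generated and linear, hence residually finite.  Passing
  to a subgroup of finite index, we may suppose that no element of $G$
  has a non-trivial root of unity as an
  eigenvalue~\cite[Thm.~6.11]{Ra72}.  If $G$ is cocompact, it is
  hyperbolic.  Otherwise it is hyperbolic relative to its cusp
  subgroups~\cite{Fa98}.  These are finitely generated and virtually
  unipotent, hence unipotent by our choice of~$G$.  In rank one,
  unipotent subgroups are torsion-free and nilpotent of class at
  most~$2$.  Thus Theorem~\ref{thm:relhyp} applies.

  Now suppose that the real rank is at least~$2$.  Subgroups of finite
  index are again irreducible lattices, so it suffices to show that
  $G$ does not have the Magnus property.  Assume that it does.
  Following Baumslag~\cite{Ba69}, we consider for $g,y \in G$ the
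  element
  \[
    h = h(g,y) = g^{-2} g^{u} \in \langle g \rangle^G, \qquad
    \text{where $u = g^y$.}
  \]
  If $h \ne 1$, then $G/\langle h \rangle^G$ is finite, by the normal
  subgroup theorem of Margulis~\cite[Ch.~IV]{Ma91}.  In this quotient
  $g$ and $u$ have the same order $n$, and $g^u = g^2$.  Hence $n$
  divides $2^n - 1$, which forces $n = 1$.  So
  $\langle h \rangle^G = \langle g \rangle^G$, and $h$ is conjugate
  to~$g^{\pm1}$.  In all cases,
  \[
    (\operatorname{tr} h - \operatorname{tr} 1)
    (\operatorname{tr} h - \operatorname{tr} g)
    (\operatorname{tr} h - \operatorname{tr} g^{-1}) = 0.
  \]
  By the Borel density theorem, this identity holds for all
  $g,y \in \mathcal{G}$.

  Take a non-trivial homomorphism
  $\mathrm{SL}_2(\R) \to \mathcal{G}$ of Lie groups, and the images of
  the conjugate matrices
  \[
    g = \begin{pmatrix} 1 & 1 \\ 0 & 1 \end{pmatrix}, \quad
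    u = \begin{pmatrix} 1 & 0 \\ -1 & 1 \end{pmatrix}, \qquad
    \text{for which} \quad
    h = \begin{pmatrix} 2 & -3 \\ -1 & 2 \end{pmatrix}.
  \]
  In the adjoint representation $g^{\pm1}$ is unipotent and has trace
  $\dim \mathcal{G}$.  The eigenvalues of $h$ are powers of
  $2 + \sqrt{3}$, with product $1$ and not all equal to~$1$.  Hence
  $\operatorname{tr} h > \dim \mathcal{G}$, a contradiction.
\end{proof}

\begin{thebibliography}{KMP23}

\bibitem[Ar06]{Ar06} G.~N. Arzhantseva, \emph{A dichotomy for finitely
    generated subgroups of word hyperbolic groups}, Contemp. Math.
  \textbf{394} (2006), 1--10.

\bibitem[AD23]{AvDe23} G. Avramidi and T. Delzant, \emph{Group rings
    and hyperbolic geometry}, arXiv:2309.16791.

\bibitem[Ba69]{Ba69} G. Baumslag, \emph{A non-cyclic one-relator group
    all of whose finite quotients are cyclic}, J. Austral. Math. Soc.
  \textbf{10} (1969), 497--498.

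\bibitem[Bo05]{Bo05} O. Bogopolski, \emph{A surface groups analogue of
    a theorem of Magnus}, Contemp. Math. \textbf{372} (2005), 59--69.

\bibitem[BS08]{BoSv08} O. Bogopolski and K. Sviridov, \emph{A Magnus
    theorem for some one-relator groups}, Geom. Topol. Monogr.
  \textbf{14} (2008), 63--73.

\bibitem[Bow06]{Bow06} B.~H. Bowditch, \emph{A course on geometric
    group theory}, MSJ Memoirs 16, Math. Soc. Japan, 2006.

\bibitem[Br84]{Br84} S.~D. Brodski\u{\i}, \emph{Equations over groups,
    and groups with one defining relation}, Sibirsk. Mat. Zh.
  \textbf{25} (1984), 84--103.

\bibitem[Co14]{Co14} R. Coulon, \emph{On the geometry of Burnside
    quotients of torsion free hyperbolic groups}, Internat. J. Algebra
  Comput. \textbf{24} (2014), 251--345.

\bibitem[CO19]{CoOs19} R. Coulon and D. Osin, \emph{A non-residually
    finite group acting uniformly properly on a hyperbolic space},
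  J. \'Ec. polytech. Math. \textbf{6} (2019); numbering as in
  arXiv:1804.09432.

\bibitem[DGO17]{DGO17} F. Dahmani, V. Guirardel and D. Osin,
  \emph{Hyperbolically embedded subgroups and rotating families in
    groups acting on hyperbolic spaces}, Mem. Amer. Math. Soc.
  \textbf{245} (2017), no.~1156.

\bibitem[De91]{De91} T. Delzant, \emph{Sous-groupes \`a deux
    g\'en\'erateurs des groupes hyperboliques}, Group theory from a
  geometrical viewpoint, World Scientific, 1991, 177--189.

\bibitem[DG08]{DeGr08} T. Delzant and M. Gromov, \emph{Courbure
    m\'esoscopique et th\'eorie de la toute petite simplification},
  J. Topol. \textbf{1} (2008), 804--836.

\bibitem[Ed89]{Ed89} M. Edjvet, \emph{A Magnus theorem for free
    products of locally indicable groups}, Glasgow Math. J.
  \textbf{31} (1989), 383--387.

\bibitem[Fa98]{Fa98} B. Farb, \emph{Relatively hyperbolic groups},
  Geom. Funct. Anal. \textbf{8} (1998), 810--840.

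\bibitem[Fe19]{Fe19} C. Feldkamp, \emph{A Magnus theorem for some
    amalgamated products}, Comm. Algebra \textbf{47} (2019),
  5348--5360.

\bibitem[Fe21]{Fe21} C. Feldkamp, \emph{A Magnus extension for locally
    indicable groups}, J. Algebra \textbf{581} (2021), 122--172.

\bibitem[GM23]{GaMa23} M. Garonzi and C. Marion, \emph{On finite
    groups with the Magnus Property}, arXiv:2310.19575.

\bibitem[Gr87]{Gr87} M. Gromov, \emph{Hyperbolic groups}, Essays in
  group theory, Springer, 1987, 75--263.

\bibitem[GrM08]{GrMa08} D. Groves and J.~F. Manning, \emph{Dehn filling
    in relatively hyperbolic groups}, Israel J. Math. \textbf{168}
  (2008), 317--429.

\bibitem[Ho81]{Ho81} J. Howie, \emph{On pairs of $2$-complexes and
    systems of equations over groups}, J. Reine Angew. Math.
  \textbf{324} (1981), 165--174.

\bibitem[Ho04]{Ho04} J. Howie, \emph{Some results on one-relator
    surface groups}, Bol. Soc. Mat. Mexicana (3) \textbf{10} (2004),
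  255--262.

\bibitem[KR14]{KaRa14} I. Kapovich and K. Rafi, \emph{On hyperbolicity
    of free splitting and free factor complexes}, Groups Geom. Dyn.
  \textbf{8} (2014), 391--414.

\bibitem[KW04]{KaWe04} I. Kapovich and R. Weidmann, \emph{Freely
    indecomposable groups acting on hyperbolic spaces}, Internat. J.
  Algebra Comput. \textbf{14} (2004), 115--171.

\bibitem[KK16]{KlKu16} B. Klopsch and B. Kuckuck, \emph{The Magnus
    property for direct products}, Arch. Math. (Basel) \textbf{107}
  (2016), 379--388.

\bibitem[KMP23]{KMP23} B. Klopsch, L. Mendon\c{c}a and
  J.~M. Petschick, \emph{Free polynilpotent groups and the Magnus
    property}, Forum Math. \textbf{35} (2023).

\bibitem[LT16]{LoTo16} L. Louder and N.~W.~M. Touikan, \emph{Magnus
    pairs in, and free conjugacy separability of, limit groups},
  arXiv:1612.00432.

\bibitem[LW22]{LoWi22} L. Louder and H. Wilton, \emph{Negative
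    immersions for one-relator groups}, Duke Math. J. \textbf{171}
  (2022), 547--594.

\bibitem[Ma30]{Ma30} W. Magnus, \emph{\"Uber diskontinuierliche
    Gruppen mit einer definierenden Relation (Der Freiheitssatz)},
  J. Reine Angew. Math. \textbf{163} (1930), 141--165.

\bibitem[Mar91]{Ma91} G.~A. Margulis, \emph{Discrete subgroups of
    semisimple Lie groups}, Springer, 1991.

\bibitem[MZ24]{MaZa24} C. Marion and P. Zalesskii, \emph{On profinite
    groups with the Magnus Property}, arXiv:2412.08470.

\bibitem[Ra72]{Ra72} M.~S. Raghunathan, \emph{Discrete subgroups of
    Lie groups}, Springer, 1972.

\bibitem[Se80]{Se80} J.-P. Serre, \emph{Trees}, Springer, 1980.

\bibitem[Wh02]{Wh02} M.~E. White, \emph{Injectivity radius and
    fundamental groups of hyperbolic $3$-manifolds}, Comm. Anal. Geom.
  \textbf{10} (2002), 377--395.

\end{thebibliography}

\end{document}
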